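\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs,float}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Erd\H{o}s--Herzog--Piranian lemniscate conjecture]
{A computer-free proof of the Erd\H{o}s--Herzog--Piranian lemniscate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Among monic polynomials $p$ of degree $n$, the lemniscate $\{|p|=1\}$ is
longest exactly when $p(z)=(z-z_0)^n-e^{i\theta}$. The length inequality
was conjectured by Erd\H{o}s, Herzog, and Piranian. Zhang recently proved
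the full statement with the help of extensive machine verification in
degrees $4$ through $255$. We give a short proof that needs no computer.
We keep Zhang's M\"obius deformation, and replace the verifications by
moment estimates for the nonreal intersections of a harmonic curve with
lines and by a subharmonicity argument.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The lemniscate conjecture}
For a monic polynomial $p$ of degree $n\ge1$, let $L(p)$ be the length of
$p^{-1}(\T)$, where $\T$ is the unit circle. The following question dates
from 1958 \cite[Problem~12]{EHP58}.

\begin{conjecture}[Erd\H{o}s--Herzog--Piranian]\label{conj}
Every monic polynomial $p$ of degree $n$ satisfies $L(p)\le L(z^n-1)$.
\end{conjecture}

We write $L_0=L(z^n-1)$. Table~\ref{tab:history} recalls some of the
earlier results. As reported in \cite{Zha26}, the cubic case is due to
Dahlke.

\begin{table}[H]
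\centering\small
\begin{tabular}{ccl}
\toprule
Upper bound & Hypotheses & Reference\\
\midrule
$4\pi n$ & & Dolzhenko \cite{Dol63}\\
$9.173n$ & & Eremenko--Hayman \cite{EH99}\\
$2\pi n$ & & Danchenko \cite{Dan07}\\
$2n+O(n^{7/8})$ & & Fryntov--Nazarov \cite{FN09}\\
$L_0$ & $n=2$ & Eremenko--Hayman \cite{EH99}\\
$L_0$ & $p$ near $z^n-1$ & Fryntov--Nazarov \cite{FN09}\\
$L_0$ & $n$ large & Tao \cite{Tao25}\\
$L_0$ & all $n$ (computer-assisted) & Zhang \cite{Zha26}\\
\bottomrule
\end{tabular}
\par\smallskip
\caption{Earlier upper bounds for $L(p)$.}\label{tab:history}
\end{table}

Our purpose is to give a simpler proof of the last entry.

\begin{thm}[Zhang]\label{thm:main}
Let $p$ be a monic polynomial of degree $n\ge1$. Then $L(p)\le L_0$, with
equality if and only if $p(z)=(z-z_0)^n-e^{i\theta}$ for some $z_0\in\C$
and $\theta\in\R$.
\end{thm}

The proof in \cite{Zha26} treats eight ranges of degrees $n\ge4$
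separately, seven of them by machine. It also uses Dahlke's theorem and
the local theorem of Fryntov and Nazarov. We need none of these, nor Tao's
theorem. Our numerical work consists of evaluating a few explicit
expressions, most of which appear in Tables~\ref{tab:c} and~\ref{tab:q}.

\subsection{Outline of the proof}
Let $p$ be a maximizer, and let $2\delta$ be the diameter of its set of
critical values. The goal is to show that $\delta=0$.

\medskip\noindent$\bullet$\enspace
\textbf{Step I. Deforming the circle into lines.}
The critical values of $p$ lie on $\T$. M\"obius maps carry $\T$ to a
family of lines, and $p$ can be deformed along with them. The inverse
image of each line falls short of that for $z^n$ by a \emph{deficit}.
Parseval's formula bounds the mean deficit by $0.739$, and by less when
$\delta$ is small. This step is Zhang's. It builds on the variation of
critical values in \cite{EH99}, the intersection count in \cite{FN09},
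and the coefficient formula for length in \cite{KT03}. We prove all that
we use of it.

\medskip\noindent$\bullet$\enspace
\textbf{Step II. A second inequality for short arcs.}
The squared $L^2$ distance from the deformation of $p$ to that of
$z^n-1$ is subharmonic. This bounds a weighted mean of the deficits by
an explicit quantity of order $\delta$. It replaces the term-by-term
curvature estimates of \cite{Zha26}.

\medskip\noindent$\bullet$\enspace
\textbf{Step III. Weighing the nonreal zeros.}
The deficit of $F$ over $\R$ is bounded below by the integrated number of
pairs of nonreal zeros of $\Im F$ on lines. This count is hard to
estimate directly. Our main observation is that, after one
differentiation, the integrated sum of the \emph{imaginary parts} of
these zeros can be computed exactly. It is $\frac\pi4\sum|\zeta_i|^2$,
where the $\zeta_i$ are the centered critical points of $F$. From this
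identity and a weighted variant we deduce that the deficit is at least
$0.86\,\delta^{1/n}$, with better constants for $n\le7$.

\medskip\noindent$\bullet$\enspace
\textbf{Step IV. Comparing the bounds.}
Steps I and III force $\delta$ to be small. Steps II and III then force
$\delta=0$.

\medskip
To our knowledge, the arguments in Steps II and III are new, apart from
the classical tools credited where they are used. Rolle's theorem was
applied to the same slices in \cite{FN09} and \cite{Zha26}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the standard facts we quote and some
estimates for exterior maps. Steps I and II occupy
Section~\ref{sec:deform}, Step III occupies Sections~\ref{sec:moments}
and~\ref{sec:deficit}, and Step IV is carried out in
Section~\ref{sec:end}.

\subsection{Notation}
From now on $n\ge2$, and
\[
x=\frac1n,\qquad a=\frac{1+x}2,\qquad b=\frac{1-x}2 .
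\]
A polynomial is \emph{centered} if it is monic of degree $n$ and has no
term in $z^{n-1}$. A translation centers a monic polynomial without
changing $L$. Critical values are always finite. We write
$\langle\cdot\rangle_r$ for the mean over the circle of radius $r$ about
$0$, and omit $r$ when $r=1$.

For centered $F$, let $f_F(u)=u+O(1/u)$ be the solution of
$F(f_F(u))=u^n$ near infinity, and put
\[
\sqrt{f_F'(u)}=\sum_{j\ge0}h_j(F)u^{-j},\qquad
g_F(w)=\frac1n\sum_{u^n=w}\sqrt{f_F'(u)}=\sum_{j\ge0}h_{jn}(F)w^{-j},
\]
where $h_0=1$ and $h_1=0$. The function $g_F$ continues analytically to
the exterior of any disk containing $0$ and the critical values of $F$.

\section{Preliminaries}\label{sec:pre}

We quote four results.

\begin{lem}[{\cite[Lemma~4]{EH99}}]\label{lem:exist}
The length $L$ attains a maximum on the monic polynomials of degree $n$.
\end{lem}

\begin{lem}[{\cite{BS47}}]\label{lem:BS}
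If a polynomial has zeros $X_1,\dots,X_n$ and its derivative has zeros
$X_1',\dots,X_{n-1}'$, then
$\frac1{n-1}\sum|\Im X_j'|\le\frac1n\sum|\Im X_j|$.
\end{lem}

\begin{lem}[{\cite[Theorems~3.4 and~3.7]{LL01}}]\label{lem:riesz}
For nonnegative integrable functions $f,g,P$ on $\R$, the symmetric
decreasing rearrangements satisfy $\int fg\le\int f^*g^*$ and
$\int f\,(P*g)\le\int f^*(P^**g^*)$.
\end{lem}

Put $I(s)=2\pi\Gamma(s)/\Gamma(\frac{1+s}2)^2$. For $s>0$ this equals
$\int_\T|1-w|^{s-1}|dw|$, so $L_0=I(x)$. Gauss's connection formula for
${}_2F_1(a,a;1;r^2)$ gives the following, where
$(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{lem}[{\cite[Eq.~15.8.4]{DLMF}}]\label{lem:gauss}
As $r\uparrow1$,
\[
2\pi\sum_{k\ge0}\Bigl(\frac{(a)_k}{k!}\Bigr)^2r^{2k}
=L_0(1-r^2)^{-x}+I(-x)+o(1).
\]
\end{lem}

We also use the area theorem \cite[Ch.~2]{Dur83}: if
$f(u)=u+\sum_{j\ge1}a_ju^{-j}$ is univalent on $|u|>1$, then
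$\sum j|a_j|^2\le1$, and the values omitted by $f$ have modulus at most
$2$. Finally, Crofton's formula \cite{San76} says that the length of a
curve is half the integral, with respect to $d\theta\,dh$, of its number
of intersections with the line $e^{i\theta}(\R+ih)$. Here and below
$(\theta,h)$ ranges over $[0,2\pi)\times(0,\infty)$, or equivalently over
$[0,\pi)\times\R$.

\begin{lem}\label{lem:const}
Put $E_3=0.661$ and $E_n=0.739$ for $n\ge4$. For $n\ge3$,
\[
2\pi-I(-x)-L_0\le E_n,\qquad -I(-x)\le2(n-1),\qquad 2\pi<L_0\le2n+3.2 .
\]
\end{lem}

\begin{proof}
The substitution $t=|1-w|$ and analytic continuation give, for
$0<|s|<1$,
\[
I(s)=\frac{2^{1+s}}s+\int_0^2t^s\,d\mu(t),\qquad
d\mu=\Bigl(\frac4{\sqrt{4-t^2}}-2\Bigr)\frac{dt}t .
\]
The measure $\mu$ is positive and has mass $2\log2$. Hence
$I(x)+I(-x)\ge\frac4x\sinh(x\log2)+4\log2\ge8\log2>2\pi-0.739$. Also
$-I(-x)\le2^{-x}(2n-2\log2)\le2(n-1)$, since $2^{-x}\le1-x/2$. Next,
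$2\pi<2^{1+x}n\le L_0\le2^x(2n+2\log2)$, and the last quantity is below
$2n+3.2$ for $n\ge4$, since then $2^x\le1+0.76x$. For $n=3$ use
$I(1/3)=9.179\ldots$ and $I(-1/3)=-3.556\ldots$
\end{proof}

The lift in the next lemma is also used in \cite{Zha26}.

\begin{lem}\label{lem:ext}
Let $F$ be centered. Let $\Psi(w)=\kappa w+O(1)$, with $\kappa>0$, be
univalent on $|w|>1$ and omit the critical values of $F$. Then there is a
univalent $f(u)=u+O(1/u)$ on $|u|>1$ with $F(\kappa^xf(u))=\Psi(u^n)$.
Writing $\sqrt{f'(u)}=\sum k_ju^{-j}$ with $k_0=1$, we have
\begin{equation}\label{eq:ext}
\sum_{j\ge2}\frac{2|k_j|^2}{j-1}\le1,\qquad
g_F(\Psi(w))=\Bigl(\frac{\Psi(w)}{\kappa w}\Bigr)^b
\Bigl(\frac{\Psi'(w)}\kappa\Bigr)^{-1/2}\sum_{j\ge0}k_{jn}w^{-j}
\quad\text{near }\infty .
\end{equation}
Moreover, centered polynomials with bounded critical values have bounded
coefficients.
\end{lem}

\begin{proof}
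The image of $\Psi$ is a punctured disk. Over it $F$ is an $n$-sheeted
covering, which is connected because $F$ is totally ramified at infinity.
It is therefore isomorphic to $u\mapsto\Psi(u^n)$, and this gives $f$.
Differentiating $\kappa^xf(u)=f_F(\Psi(u^n)^x)$ gives the identity in
\eqref{eq:ext}. By Cauchy--Schwarz,
$\langle|f'|^2\rangle_r\ge\langle|f'|\rangle_r^2
\ge1+2\sum_{j\ge2}|k_j|^2r^{-2j}$. The area theorem states that
$\int_1^\infty(\langle|f'|^2\rangle_r-1)\,2r\,dr\le1$, so the inequality
follows. If the critical values lie in $|w|\le\kappa$, take
$\Psi(w)=\kappa w$. The zeros of $F$ are then omitted by $\kappa^xf$, so
they lie in $|z|\le2\kappa^x$.
\end{proof}

\begin{lem}\label{lem:arc}
Let $p$ be centered, with critical values on the arc
$\{e^{i\theta}:|\theta|\le\gamma\}$, where $0<\gamma\le\pi$. Put
$\kappa=\sin(\gamma/2)$ and $K=\sqrt{n/2}$. Then
\[
|h_n(p)|\ge b(1-\kappa^2)-\kappa\sqrt{\frac{n-1}2},\qquad
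|g_{p-1}(t)-1|\le\frac\kappa t\Bigl(K+\frac1{4K}+\kappa\Bigr)
\quad(t>0).
\]
\end{lem}

\begin{proof}
The exterior map of the arc is
$\Psi(w)=(1+\kappa w)/(1+\kappa/w)=\kappa w+1-\kappa^2+O(1/w)$.
By \eqref{eq:ext}, $h_n(p)=b(1-\kappa^2)+\kappa k_n$ and
$|k_n|^2\le(n-1)/2$. This is the first bound.

For the second, apply \eqref{eq:ext} to $p-1$ and $\Psi-1$, and continue
along the real axis. Write $t=\Psi(1/\omega)-1$ with $0<\omega<1$. Then
\[
\frac t\kappa=\frac\eta\omega,\qquad
g_{p-1}(t)=\chi\sum_{j\ge0}k_{jn}\omega^j,\qquad\text{where}\quad
\eta=\frac{1-\omega^2}{1+\kappa\omega},\quad
\chi^2=\eta^{1-x}\,\frac{(1+\kappa\omega)^2}{1+2\kappa\omega+\omega^2}.
\]
The last fraction lies in $[\eta,1]$, so $\eta\le\chi\le1$. By
Cauchy--Schwarz,
\[
\Bigl|\sum_{j\ge1}k_{jn}\omega^j\Bigr|
\le\Bigl(\sum_{j\ge1}\frac{jn}2\,\omega^{2j}\Bigr)^{1/2}
=\frac{K\omega}{1-\omega^2}\le\frac{K\omega}\eta .
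\]
Thus $(t/\kappa)|g_{p-1}(t)-1|\le(1-\chi)\eta/\omega+\chi K$. The right
side is affine in $\chi$. It equals $K$ at $\chi=1$, and at $\chi=\eta$
it is at most $\kappa+\omega+(1-\omega^2)K\le K+\frac1{4K}+\kappa$.
\end{proof}

\section{Deforming the circle into lines}\label{sec:deform}

\subsection{The deficit}
Let $F$ be centered, and put $S_F(w)=\sum_{F(z)=w}|F'(z)|^{-1}$. The
integral of $S_F$ over a curve is the length of its inverse image. For a
circle or line $C$ through $0$, define
\[
\Delta(F,C)=\int_C\bigl(|w|^{x-1}-S_F(w)\bigr)|dw| .
\]
If $C$ is a circle of radius $\rho$, this is $L_0\rho^x$ minus the length
of $F^{-1}(C)$. For $\lambda\in\C\setminus\{0\}$, replacing $(F,C)$ by
$(\lambda^nF(z/\lambda),\lambda^nC)$ multiplies $\Delta$ by $|\lambda|$.

\begin{lem}\label{lem:cont}
The deficit is finite, and is jointly continuous in the coefficients of
$F$ and the direction and signed curvature of $C$ at $0$. If the critical
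values lie on $C$ and have largest modulus $d>0$, then
$|\Delta(F,C)|=O_n(d^x)$.
\end{lem}

\begin{proof}
We check uniform integrability, as in \cite[Lemma~4]{EH99}. For bounded
coefficients, $f_F'(u)=1+O(u^{-2})$ gives
$S_F(w)=|w|^{x-1}+O(|w|^{-1-x})$. The part of $C$ in $|w|\le R$ has
length at most $2\pi R$ for every $R$, so the region $|w|>R$ contributes
$O(R^{-x})$. The inverse image of a disk of radius $\varepsilon$ lies in
$n$ disks of radius $\varepsilon^x$, and $F^{-1}(C)$ meets almost every
line at most $2n$ times. By Crofton's formula, such a disk contributes
$O_n(\varepsilon^x)$. Away from $0$, $\infty$, and the critical values,
the integrand is continuous in all variables. This proves continuity.

For the last claim, scale so that $d=1$. The curvature of $C$ is then at
most $2$, and the coefficients of $F$ are bounded by
Lemma~\ref{lem:ext}.
\end{proof}

Call $\theta$ \emph{admissible} if $\sin n\theta\ne0$. For such $\theta$
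and real $h$, the \emph{slice}
\[
B(X)=B_\theta(X,h)=\Im F\bigl(e^{i\theta}(X+ih)\bigr)
\]
is a real polynomial of degree $n$ in $X$. Let $\nu(\theta,h)$ be the
number of its zeros in the open upper half-plane. The next estimate is
the counting argument of \cite{FN09}.

\begin{lem}\label{lem:crofton}
We have $\Delta(F,\R)\ge\iint\nu\,d\theta\,dh$. In particular, the
deficit over any line through $0$ is nonnegative.
\end{lem}

\begin{proof}
For large $R$, the complement of $T_R=F^{-1}([-R^n,R^n])$ in $F^{-1}(\R)$
consists of the $2n$ disjoint ends $\{f_F(re^{i\pi j/n}):r>R\}$. Put
$s_j=\sin(\pi j/n-\theta)$. Exactly $n$ of these numbers are positive. If
$s_j>0$ and $h>Rs_j+A/R$, where $A$ depends only on $F$, then the $j$th
end meets the line $e^{i\theta}(\R+ih)$. The slice has $n-2\nu$ real
zeros, so the line meets $T_R$ in at most
\[
\#\{j:s_j>0,\ h\le Rs_j+A/R\}-2\nu(\theta,h)
\]
points. Integrating over $h>0$ and $0\le\theta<2\pi$ bounds the length of
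$T_R$ by $2nR+O(1/R)-\iint\nu$. Let $R\to\infty$.
\end{proof}

\subsection{The polynomial flow}
The constructions in this subsection and the next come from
\cite{Zha26}. Fix a polynomial $V$. For centered $F$, divide
$V(F)=F'Q_F+R_F$ with $\deg R_F\le n-2$. The coefficients of $Q_F$ and
$R_F$ are polynomials in those of $F$. Given a centered $p$, the
equations
\begin{equation}\label{eq:flow}
\partial_\beta F_\beta=R_{F_\beta},\qquad
\partial_\beta\Phi_\beta=Q_{F_\beta}\circ\Phi_\beta,\qquad
F_0=p,\quad\Phi_0(z)=z
\end{equation}
have holomorphic local solutions. Each $F_\beta$ is centered and each
$\Phi_\beta$ is injective. By the chain rule,
$w=F_\beta(\Phi_\beta(z))$ solves $\partial_\beta w=V(w)$.

\begin{lem}\label{lem:circle}
All critical values of a centered maximizer $p$ lie on $\T$.
\end{lem}

\begin{proof}
Let $V(w)=\prod(w-v)$, where $v$ runs over the critical values on $\T$.
The vector field $V(p)/p'$ is holomorphic near $p^{-1}(\T)$. Let
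$\chi_\beta$ be its flow, and put
$\psi_\beta=\Phi_\beta\circ\chi_{-\beta}$. Since $p\circ\chi_\beta$ also
solves $\partial_\beta w=V(w)$, we have $F_\beta\circ\psi_\beta=p$ for
small $\beta$. Therefore
\[
\int_{p^{-1}(\T)}|\psi_\beta'(z)|\,|dz|\le L(F_\beta)\le L(p),
\]
with equality at $\beta=0$. There
$\partial_\beta\psi_\beta=-R_p/p'$, so the Laplacian of the left side at
$\beta=0$ is $\int|(R_p/p')'|^2|dz|$. At a maximum it cannot be positive.
Hence $R_p/p'$ is constant, and so $R_p=0$ by degree. Thus $V(p)$
vanishes at every critical point.
\end{proof}

For the rest of this section, $n\ge3$ and $p$ is a centered maximizer
whose critical values $v_1,\dots,v_{n-1}\in\T$ are not all equal. Take
$V(w)=w^2$, whose flow is $M_\beta(w)=w/(1-\beta w)$. Then
\begin{equation}\label{eq:lift}
F_\beta\circ\Phi_\beta=M_\beta\circ p .
\end{equation}

\begin{lem}\label{lem:global}
The family $F_\beta$ is holomorphic near every $\beta$ with $|\beta|\le1$
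other than the points $\bar v_j$, and its critical values are the
$M_\beta(v_j)$. The map $\Phi_\beta(z)$ is holomorphic where $|\beta|<1$
and $|\beta p(z)|<1$.
\end{lem}

\begin{proof}
Solve \eqref{eq:flow} along a segment from $0$ that avoids the
$\bar v_j$. As long as $F_\beta$ exists and $M_\beta(p(z))$ is finite,
\eqref{eq:lift} prevents $\Phi_\beta(z)$ from escaping to infinity. In
particular, $\Phi_\beta$ is conformal near the critical points of $p$,
and carries them with their multiplicities to those of $F_\beta$. So the
critical values of $F_\beta$ are the $M_\beta(v_j)$. They stay bounded on
the segment, and by Lemma~\ref{lem:ext} so do the coefficients. Hence the
solution exists on the whole segment.
\end{proof}

Put
\[
D(\beta)=\Delta\bigl(F_\beta-M_\beta(v_1),\,M_\beta(\T)-M_\beta(v_1)\bigr).
\]
For $|\beta|<1$ the circle $M_\beta(\T)$ has radius $(1-|\beta|^2)^{-1}$.
For $|\beta|=1$ it is a line, so $D\ge0$ almost everywhere on $\T$. By
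Lemma~\ref{lem:cont}, $D$ is continuous on the closed disk away from the
$\bar v_j$, and
\[
|D(r\xi)|=O\Bigl(\max_j|1-\xi v_j|^{-2x}\Bigr)
\qquad(0\le r\le1,\ \xi\in\T).
\]
Since $2x<1$, dominated convergence gives
\begin{equation}\label{eq:L1}
D(r\xi)\longrightarrow D(\xi)\quad\text{in }L^1(\T)\text{ as }r\uparrow1 .
\end{equation}

\subsection{Averaging the lengths}
By Lemma~\ref{lem:ext}, $f_p$ is univalent on $|u|>1$. It continues
analytically across $\T$, except possibly where $u^n=v_j$, and there
$|f_p'(u)|=O(|u^n-v_j|^{x-1})$. Thus $\sqrt{f_p'}$ belongs to the Hardy
space $H^2$ of the exterior disk, and $f_p(\T)$ traces the lemniscate
once. Define
\[
U(\beta,u)=\sqrt{\Phi_\beta'(f_p(u))f_p'(u)}=\sum_{k\ge0}U_k(u)\beta^k,
\qquad U_0=\sqrt{f_p'} .
\]
Being injective, $\Phi_\beta$ maps each regular fibre of $p$ over $\T$
onto a full fibre of $F_\beta$. Hence the length of
$F_\beta^{-1}(M_\beta(\T))$ is
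\begin{equation}\label{eq:ell}
\ell(\beta)=\int_\T|U(\beta,u)|^2|du|=L_0(1-|\beta|^2)^{-x}-D(\beta).
\end{equation}

\begin{prop}\label{prop:far}
We have
\[
\langle D\rangle+2\pi b^2\Bigl(1+\frac\pi{n-1}\Bigr)|h_n(p)|^2\le E_n .
\]
\end{prop}

\begin{proof}
For large $u$ and small $\beta u^n$, \eqref{eq:lift} gives
$\Phi_\beta(f_p(u))=f_{F_\beta}(u(1-\beta u^n)^{-x})$. Therefore
\[
U(\beta,u)=\sum_{j\ge0}h_j(F_\beta)\,u^{-j}(1-\beta u^n)^{jx-a}.
\]
So the Laurent series of $U_k$ has leading term $\frac{(a)_k}{k!}u^{nk}$,
and that of $U_1$ has constant term $-bh_n(p)$.

The number $(1-|\beta|^2)^x\ell(\beta)$ is the lemniscate length of a
monic polynomial, so it is largest at $\beta=0$. Hence
$\langle U_1\overline{U_0}\rangle=0$. Now $U_0-1$ contains only negative
powers, and $\langle|U_0-1|^2\rangle=H^2$, where $H^2=L(p)/2\pi-1>0$. By
Cauchy--Schwarz, the negative powers in $U_1$ contribute at least
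$b^2|h_n(p)|^2/H^2$ to $\langle|U_1|^2\rangle$. Put
$\mathcal E=2\pi b^2(1+H^{-2})|h_n(p)|^2$. Parseval's formula in both
variables gives
\[
\langle\ell\rangle_r\ge L(p)-2\pi+r^2\mathcal E
+2\pi\sum_{k\ge0}\Bigl(\frac{(a)_k}{k!}\Bigr)^2r^{2k}.
\]
Let $r\uparrow1$, using \eqref{eq:L1}, \eqref{eq:ell}, and
Lemma~\ref{lem:gauss}. We obtain
\[
L(p)+\mathcal E+\langle D\rangle\le2\pi-I(-x).
\]
By Lemma~\ref{lem:const}, this gives first $H^2\le(n-1)/\pi$, and then
the proposition, since $L(p)\ge L_0$.
\end{proof}

\subsection{Critical values on a short arc}
Proposition~\ref{prop:far} leaves a positive error even as the critical
values merge. The next inequality does not.

\begin{prop}\label{prop:near}
If the $v_j$ lie on the arc in Lemma~\ref{lem:arc}, then
\[
\bigl\langle|1-\xi|^{2x}D(\xi)\bigr\rangle
\le L_0\,\kappa\Bigl(K+\frac1{4K}+\kappa\Bigr).
\]
\end{prop}

\begin{proof}
\emph{Step 1. An integral along a ray.}
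For centered $q$ with critical values on $\T$, put
\[
\mathcal R(q)=4\sin\pi b\int_0^\infty
\bigl(g_{q-1}(t)-1\bigr)\,t^{x-1}\bigl(1-(1+t)^{-a}\bigr)\,dt .
\]
Integration by parts and the beta integral give
$\int_0^\infty t^{x-2}(1-(1+t)^{-a})\,dt=\Gamma(x)\Gamma(b)/(2\Gamma(a))$,
which equals $L_0/(4\sin\pi b)$. So Lemma~\ref{lem:arc} yields
\begin{equation}\label{eq:R}
|\mathcal R(q)|\le L_0\,\kappa\Bigl(K+\frac1{4K}+\kappa\Bigr)
\end{equation}
whenever $0<\kappa\le1$ and the critical values of $q$ lie within
distance $2\kappa$ of $1$.

\emph{Step 2. A subharmonic function.}
For $|\beta|<1$, renormalize the flow by setting
\[
\widetilde M_\beta(w)=(1-\beta)^2\bigl(M_\beta(w)-M_\beta(1)\bigr)
=\frac{(1-\beta)(w-1)}{1-\beta w},
\]
\[
\widetilde F_\beta(z)
=(1-\beta)^2\bigl(F_\beta((1-\beta)^{-2x}z)-M_\beta(1)\bigr),\qquad
\widetilde U=(1-\beta)^xU .
\]
Since $\widetilde M_\beta(1)=0$ and $\widetilde M_\beta'(1)=1$, the image
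of $\T$ is the circle $C_\rho=\{W:|W+\rho|=\rho\}$, where
$\rho=|1-\beta|^2/(1-|\beta|^2)$. Write $g_\beta=g_{\widetilde F_\beta}$
and $q_\beta(z)=1+\rho^{-1}\widetilde F_\beta(\rho^xz)$. Then $q_\beta$
has its critical values on $\T$, $q_0=p$, and
$g_\beta(\rho t)=g_{q_\beta-1}(t)$.

Differentiating
$(1-\beta)^{2x}\Phi_\beta(f_p(u))
=f_{\widetilde F_\beta}(\widetilde M_\beta(u^n)^x)$ gives
\begin{equation}\label{eq:mean}
\frac1n\sum_{u^n=w}\widetilde U(\beta,u)
=e_\beta(w)\,g_\beta(\widetilde M_\beta(w)),\qquad
e_\beta(w)=\Bigl(\frac{1-\beta}{1-\beta w}\Bigr)^a
\Bigl(1-\frac1w\Bigr)^{-b}.
\end{equation}
By continuation this holds for $1<|w|<1/|\beta|$, and almost everywhere
on $\T$. It shows that $g_\beta$ has integrable singularities on
$C_\rho$, and is bounded near $0$, locally uniformly in $\beta$. For
$w\in\T$ and $W=\widetilde M_\beta(w)$ we have
$|e_\beta(w)|^2|dw|=|W|^{x-1}|dW|$. Expanding the square and using
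\eqref{eq:mean}, we find
\begin{equation}\label{eq:square}
\int_\T|\widetilde U(\beta,u)-e_\beta(u^n)|^2|du|
=-|1-\beta|^{2x}D(\beta)-2\Re\int_{C_\rho}(g_\beta(W)-1)|W|^{x-1}|dW| .
\end{equation}

In the last integral put $W=\rho(s-1)$ with $s\in\T$. The measure becomes
$\rho^x(1-s)^{-b}(1-1/s)^{-b}\,ds/(is)$. Since $g_\beta-1=O(1/W)$ at
infinity, we may push the contour outwards onto the two sides of the cut
$s\ge1$. This gives
\[
\int_{C_\rho}(g_\beta(W)-1)|W|^{x-1}|dW|
=2\sin\pi b\int_0^\infty(g_\beta(t)-1)\,t^{x-1}(1+t/\rho)^{-a}\,dt
=\mathcal K(\beta)-\tfrac12\rho^x\mathcal R(q_\beta),
\]
where $\mathcal K(\beta)=2\sin\pi b\int_0^\infty(g_\beta(t)-1)t^{x-1}dt$.
The function $\mathcal K$ is holomorphic in $\beta$, and the left side of
\eqref{eq:square} is subharmonic. Hence
\[
\beta\longmapsto\rho^x\Re\mathcal R(q_\beta)-|1-\beta|^{2x}D(\beta)
\]
is subharmonic on the unit disk. Its value at $0$ is
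$\Re\mathcal R(p)+L(p)-L_0\ge-|\mathcal R(p)|$.

\emph{Step 3. Passage to the boundary.}
The critical values of $q_\beta$ are at distances
\[
\frac{(1-|\beta|^2)\,|v_j-1|}{|1-\beta|\,|1-\beta v_j|}
\]
from $1$. By \eqref{eq:R},
$\langle\rho^x|\mathcal R(q_\beta)|\rangle_r
=O\bigl((1-r)^{1-x}\log\frac1{1-r}\bigr)\to0$ as $r\uparrow1$. The
sub-mean value inequality and \eqref{eq:L1} now give
$\langle|1-\xi|^{2x}D(\xi)\rangle\le|\mathcal R(p)|$. Apply \eqref{eq:R}
once more.
\end{proof}

\section{Moments of the nonreal zeros}\label{sec:moments}

In this section $n\ge3$ and $F$ is centered. Write
$G=F'/n=\prod_{i=1}^m(z-\zeta_i)$, so that $m=n-1$ and $\sum\zeta_i=0$.
Put $\sigma_j=(\sum_i|\zeta_i|^j)^{1/j}$. Let $y(\theta,h)$ be the sum of
the imaginary parts of the zeros of the slice $B$ in the upper
half-plane. Define $\nu_1$ and $y_1$ from $B'$ as $\nu$ and $y$ are
defined from $B$. By Rolle's theorem and Lemma~\ref{lem:BS},
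\begin{equation}\label{eq:rolle}
\nu\ge\nu_1,\qquad y\ge\frac n{n-1}\,y_1 .
\end{equation}

\subsection{Averaging over all lines}

\begin{lem}\label{lem:blaschke}
Let $A_1$ and $A_2$ be finite Blaschke products. Suppose that $A_1$
vanishes to order at least $N\ge1$ at $0$ and that $A_2$ has degree $k$.
Then $\langle\log|1-A_1/A_2|\rangle\le(k/N)\log2$.
\end{lem}

\begin{proof}
For $0<s<1$ and $\xi\in\T$, put $Z=A_1(s\xi)/A_2(\xi)$, so that
$|Z|\le s^N$. Since $\xi A_2'/A_2=|A_2'|$ on $\T$,
\[
s\,\partial_s\log(1-Z)=\xi\,\partial_\xi\log(1-Z)-|A_2'(\xi)|\frac Z{1-Z}.
\]
The first term on the right has mean zero. Also
$\langle|A_2'|\rangle=k$ and $-\Re\frac Z{1-Z}\le s^N/(1+s^N)$.
Integration from $s=0$ gives
$\langle\log|1-Z|\rangle\le(k/N)\log(1+s^N)$. Let $s\uparrow1$. The left
side converges by Jensen's formula and the continuity of roots.
\end{proof}

\begin{prop}\label{prop:moments}
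We have
\[
\iint y_1\,d\theta\,dh=\frac\pi4\,\sigma_2^2,\qquad
\iint|h|\,y_1\,d\theta\,dh\ge\frac29\Bigl(1-\frac{1.19}{n+1}\Bigr)\sigma_3^3 .
\]
\end{prop}

\begin{proof}
Take $h>0$. For real $X$ write $X+ih=re^{i\vartheta}$ with
$0<\vartheta<\pi$, and put $z=e^{i\theta}(X+ih)$. Then
$B'(X)/n=\Im(e^{i\theta}G(z))$. As a polynomial in $X$, this has the same
two leading coefficients as $\Im(e^{i\theta}z^m)$, whose zeros are all
real. Since $\int_\R\log|1+iY/X|\,dX=\pi|Y|$, we obtain
\begin{equation}\label{eq:jensen}
2\pi y_1(\theta,h)
=\int_\R\log\Bigl|\frac{\Im(e^{i\theta}G(z))}{\Im(e^{i\theta}z^m)}\Bigr|\,dX .
\end{equation}
By Jensen's formula, the mean of the integrand in $\theta$ is
$N(r)+\Omega(r,\vartheta)$, where
\[
N(r)=\sum_i\log^+\frac{|\zeta_i|}r,\qquad
\Omega(r,\vartheta)=\Bigl\langle\log\Bigl|1-e^{-2i\vartheta}\,
\frac{zG(z)}{\overline{zG(z)}}\Bigr|\Bigr\rangle_r .
\]
For $r\notin\{|\zeta_i|\}$, write $z=r\xi$ and $\alpha_i=\zeta_i/r$. Then
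\[
\frac{zG(z)}{\overline{zG(z)}}
=\xi^{n+1}\prod_i\frac{\xi-\alpha_i}{1-\bar\alpha_i\xi}.
\]
Let $k(r)$ be the number of $\zeta_i$ with $|\zeta_i|>r$. Direct
integration in $\vartheta$ and Lemma~\ref{lem:blaschke} give,
respectively,
\begin{equation}\label{eq:Omega}
\int_0^\pi\Omega(r,\vartheta)\,d\vartheta=0,\qquad
\Omega(r,\vartheta)\le\frac{k(r)\log2}{n+1}.
\end{equation}
If $k(r)=0$, then $N(r)=0$, and $\Omega(r,\vartheta)=0$ by the mean value
property.

For large $r$, the quotient in \eqref{eq:jensen} has modulus at most
$1+O(r^{-2})/|\sin(n\theta+m\vartheta)|$. So the positive part of its
logarithm has mean $O(r^{-2}\log r)$ in $\theta$. The negative part has
the same mean, since $N+\Omega=0$. Fubini's theorem therefore applies,
and
\[
\int_0^{2\pi}y_1(\theta,h)\,d\theta=\int_\R(N+\Omega)\,dX .
\]
We integrate in $h$, with $dX\,dh=r\,dr\,d\vartheta$. By \eqref{eq:Omega},
$\iint y_1=\pi\int_0^\infty N(r)\,r\,dr=\pi\sigma_2^2/4$. Also by
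\eqref{eq:Omega},
\[
\int_0^\pi\Omega\sin\vartheta\,d\vartheta
=-\int_0^\pi\Omega\,(1-\sin\vartheta)\,d\vartheta
\ge-\frac{(\pi-2)\log2}{n+1}\,k(r).
\]
The second assertion follows from $\int r^2N(r)\,dr=\sigma_3^3/9$,
$\int r^2k(r)\,dr=\sigma_3^3/3$, and $\frac32(\pi-2)\log2<1.19$.
\end{proof}

\subsection{Parallel lines}
Put $M(\theta)=\int_\R y(\theta,h)\,dh$, and let $\overline M$ be its
mean in $\theta$. By \eqref{eq:rolle} and Proposition~\ref{prop:moments},
\begin{equation}\label{eq:Mbar}
\overline M\ge\frac{n\,\sigma_2^2}{4(n-1)} .
\end{equation}
We now regard $B_\theta(X,h)$ as a polynomial in two complex variables.
Its part of degree $n$ is a product of distinct real linear forms, and it
has no terms of degree $n-1$. Hence for large $|h|$ its zeros are Laurent
series with real coefficients,
\begin{equation}\label{eq:branches}
X_j(h)=\alpha_jh+\beta_j/h+O(h^{-2}).
\end{equation}
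The $\alpha_j$ do not depend on $F$. The $\beta_j$ are real-linear
functions of the coefficient $c$ of $z^{n-2}$ in $F$, and do not depend
on the other coefficients. In particular, $y(\theta,h)$ and
$\nu(\theta,h)$ vanish for large real $h$.

The next lemma shows that $M$ cannot be concentrated in a few directions.

\begin{lem}\label{lem:spread}
For every admissible $\theta$,
\[
\frac1n\sum_{j=0}^{n-1}M\Bigl(\theta+\frac{\pi j}n\Bigr)^{1/2}
\ge\Bigl(\frac{\overline M}{1+\frac12\sec^2(\pi/n)}\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\theta'$ be admissible, with $\sin(\theta-\theta')\ne0$. On the
complex curve $B_\theta(X,h)=0$, use the coordinates $s=h$ and
$t=X\sin(\theta-\theta')+h\cos(\theta-\theta')$. These are the heights
for the directions $\theta$ and $\theta'$. The form
\[
\Im t\,d\Re s-\Im s\,d\Re t=\Im(t\,ds)-d(\Re t\,\Im s)
\]
is closed on the curve. Apply Stokes' theorem to the region
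$\{\Im s>0,\ \Im t>0,\ |s|<R\}$ of its normalization, with $R$ large. The
boundary arcs where $s$ is real contribute
$|\sin(\theta-\theta')|M(\theta)$. Those where $t$ is real contribute
$-|\sin(\theta-\theta')|M(\theta')$. The rest of the boundary consists of
semicircles on the branches \eqref{eq:branches} along which $t/s$ has a
positive limit. As $R\to\infty$, each contributes
$\pi\beta_j\sin(\theta-\theta')$. Hence
\[
M(\theta)-M(\theta')=\Re(A_{\theta,\theta'}\,c),
\]
with $A_{\theta,\theta'}$ independent of $F$.

Replacing $F(z)$ by $(-1)^jF(e^{i\pi j/n}z)$ shifts both directions by
$\pi j/n$ and multiplies $c$ by $e^{-2\pi ij/n}$. Summing over $j$ shows
that the average of the numbers $M_j=M(\theta+\pi j/n)$ is independent of
$\theta$, so it equals $\overline M$. Taking $\theta'=\theta+\pi/n$ then
shows that $M_j=\overline M+A\cos(2\pi j/n+\varphi)$ for some $A\ge0$ and
$\varphi\in\R$. All $M_j$ are nonnegative, so
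$A\cos(\pi/n)\le\overline M$. The average of $M_j^2$ is
$\overline M^2+A^2/2$, and H\"older's inequality
\[
\overline M\le\Bigl(\frac1n\sum M_j^{1/2}\Bigr)^{2/3}
\Bigl(\frac1n\sum M_j^2\Bigr)^{1/3}
\]
finishes the proof.
\end{proof}

To pass from $M$ to the count $\nu$, we use a weighted form of the
Saint-Venant inequality for the half-Laplacian. The rearrangement method
behind it is classical; compare \cite{BLM01}.

\begin{lem}\label{lem:count}
For every admissible $\theta$,
\[
M(\theta)\le\frac{\pi\tau}{8\sqrt2}
\Bigl(\int_\R\nu(\theta,h)\,dh\Bigr)^2,
\qquad\tau=\frac{\sqrt{n(n-1)}}{|\sin n\theta|}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. Complex heights.}
For $h\in\C$, let $X_1(h),\dots,X_n(h)$ be the zeros of
$B_\theta(\cdot,h)$, and put
\[
\varphi(h)=\Bigl(\sum_j\bigl(\Im(X_j(h)+h\cot n\theta)\bigr)^2\Bigr)^{1/2}.
\]
This function is continuous, and $\varphi(\bar h)=\varphi(h)$. Away from
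finitely many points it is locally the norm of a harmonic vector, so it
is subharmonic on $\C$. The $\alpha_j$ are the zeros of
$\Im(e^{in\theta}(X+i)^n)$, and Newton's identities give
$\sum(\alpha_j+\cot n\theta)^2=\tau^2$. Thus $\varphi(h)-\tau|\Im h|$ is
bounded. The restriction $f=\varphi|_\R$ has compact support. It is
positive exactly where $\nu\ge1$, and $y\le\sqrt{\nu/2}\,f$ by
Cauchy--Schwarz.

Let $P_\eta$ denote convolution with the Poisson kernel at height $\eta$.
By the maximum principle, the function
$\psi(h+i\eta)=P_{|\eta|}f(h)+\tau|\eta|$ majorizes $\varphi$. It agrees
with $\varphi$ on $\R$ and is harmonic elsewhere, so it too is
subharmonic on $\C$. Mollify $\psi$ in the real direction. By symmetry
and subharmonicity, the result has nonnegative $\eta$-derivative at
$\eta=0+$. This derivative is bounded and harmonic for $\eta>0$, so it is
nonnegative there. Hence $\psi$ is nondecreasing in $\eta>0$, and
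\begin{equation}\label{eq:poisson}
f-P_\eta f\le\tau\eta .
\end{equation}

\emph{Step 2. Rearrangement.}
Let $2l$ be the measure of $\{f>0\}$, and put $d=\int\nu\,dh\ge2l$. For
$l'>l$ let $g(h)=\sqrt{(l'^2-h^2)_+}$. Then
$P_\eta g(h)=\Re\sqrt{l'^2-(h+i\eta)^2}-\eta$, so
$(g-P_\eta g)/\eta\to1$ uniformly on $[-l,l]$ as $\eta\downarrow0$. For
$s,t\in[-l,l]$,
\[
2f^*(s)f^*(t)\le f^*(s)^2\frac{g(t)}{g(s)}+f^*(t)^2\frac{g(s)}{g(t)} .
\]
This inequality, Lemma~\ref{lem:riesz}, and \eqref{eq:poisson} give in
turn
\[
\int_{-l}^l(f^*)^2\,\frac{g-P_\eta g}g
\le\int f^*(f^*-P_\eta f^*)\le\int f\,(f-P_\eta f)\le\tau\eta\int f .
\]
Hence $\int_{-l}^l(f^*)^2/g\le\tau\int f\le\tau\int\sqrt\nu\,f$. By
Lemma~\ref{lem:riesz} and Cauchy--Schwarz,
\[
\Bigl(\int\sqrt\nu\,f\Bigr)^2
\le\int_{-l}^l\nu^*g\cdot\int_{-l}^l\frac{(f^*)^2}g,
\qquad\text{so}\qquad
\int\sqrt\nu\,f\le\tau\int_{-l}^l\nu^*g .
\]
Let $l'\downarrow l$. Since $\nu^*\ge1$ on $(-l,l)$, the last integral is
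at most $\frac\pi2l^2+l(d-2l)$. This expression increases for
$0\le l\le d/2$, so it is at most $\pi d^2/8$.
\end{proof}

\section{A lower bound for the line deficit}\label{sec:deficit}

\begin{thm}\label{thm:line}
Let $n\ge3$, and let $F$ be centered, with real critical values of
diameter $2\delta>0$. Then $\Delta(F,\R)\ge c_n\delta^x$, where
\[
c_3=1.24,\quad c_4=1.15,\quad c_5=1.12,\quad c_6=1.04,\quad c_7=0.96,
\quad c_n=0.86\ \ (n\ge8).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:crofton}, it suffices to bound $\iint\nu$ from below.

\emph{Step 1. Degree three.}
After rotating $z$ by a cube root of unity,
$F(z)=z^3-3\zeta^2z+F(0)$ with $\zeta>0$ and $F(0)$ real. Then
$\delta=2\zeta^3$. The curve $\Im F=0$ contains the hyperbola
$3(\Re z)^2-(\Im z)^2=3\zeta^2$, whose intersections with a line are
nonreal when $h^2<\zeta^2(1-4\cos^2\theta)$. Substituting $s=2\cos\theta$
gives
\[
\iint\nu\ge\zeta\int_{-1}^1\sqrt{1-s^2}\,ds=\frac\pi2\,\zeta
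>1.24\,\delta^{1/3}.
\]

\emph{Step 2. Critical values in terms of critical points.}
Let $n\ge4$ and $k=n-2$. Let $\zeta$ be a critical point, with
$|\zeta|=R$. The other $k$ critical points sum to $-\zeta$. Integrate
$F'$ along $[0,\zeta]$, and apply the arithmetic--geometric mean
inequality to the squared distances from those points. This gives
\begin{equation}\label{eq:value}
|F(\zeta)-F(0)|\le nR^2\int_0^1(1-s)
\Bigl(R^2\Bigl(s^2+\frac{2s}k\Bigr)+\frac{\sigma_2^2-R^2}k\Bigr)^{k/2}ds .
\end{equation}
Extending the range of integration to $[-1/k,1]$ shows that
\begin{equation}\label{eq:beta}
n\int_0^1(1-s)\Bigl(s+\frac1k\Bigr)^kds\le\frac{(1+1/k)^{k+2}}{k+1}.
\end{equation}

\emph{Step 3. Degrees four through eight.}
Scale so that $\sigma_2=1$. Then $R^2\le k/(k+1)$, because
$\sum\zeta_i=0$. The integral in \eqref{eq:value} is convex in $R^2$, so
it is largest at an endpoint. By \eqref{eq:beta}, the endpoint
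$R^2=k/(k+1)$ gives $|F(\zeta)-F(0)|\le d_nR^2$, where
\[
d_n=\frac{(1+1/k)^{k/2+2}}{k+1}.
\]
The endpoint $R=0$ gives the smaller constant $\frac n2k^{-k/2}$. Adding
the bounds for two critical points yields $2\delta\le d_n$.

On the other hand, $|\sin n\theta|$ has period $\pi/n$. So
Lemmas~\ref{lem:count} and~\ref{lem:spread} and \eqref{eq:Mbar} give
\[
\iint\nu\ge A_n:=\Bigl(\frac{2\sqrt2}\pi\Bigr)^{1/2}
\int_0^\pi\sqrt{\sin\theta}\,d\theta\cdot\frac{n^{1/4}}{(n-1)^{3/4}}
\Bigl(1+\frac12\sec^2\frac\pi n\Bigr)^{-1/2},
\]
where the integral is $2.3962\ldots$ Hence
$\iint\nu\ge A_n(2/d_n)^x\delta^x$, and Table~\ref{tab:c} gives the
result.

\begin{table}[H]
\centering\small
\begin{tabular}{lccccc}
\toprule
$n$ & 4 & 5 & 6 & 7 & 8\\
\midrule
$A_n$ & 0.997 & 0.905 & 0.824 & 0.758 & 0.705\\
$(2/d_n)^x$ & 1.154 & 1.239 & 1.264 & 1.268 & 1.263\\
Product & 1.15 & 1.12 & 1.04 & 0.96 & 0.89\\
\bottomrule
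\end{tabular}
\par\smallskip
\caption{The constants in Step 3, rounded down.}\label{tab:c}
\end{table}

\emph{Step 4. Degrees at least nine.}
Now scale so that $\sigma_3=1$. Then
$(\sigma_2^2-R^2)/k\le((1-R^3)/k)^{2/3}$. By H\"older's inequality, the
bracket in \eqref{eq:value} is at most $((s+1/k)^6+k^{-2})^{1/3}$. Since
$k\ge7$, convexity gives
\[
\bigl((s+1/k)^6+k^{-2}\bigr)^{k/6}
\le(1+k^{-2})^{k/6-1}\bigl((s+1/k)^k+k^{-2}\bigr),
\]
and the first factor on the right is at most $e^{1/144}$. By
\eqref{eq:beta},
\[
|F(\zeta)-F(0)|\le e^{1/144}
\Bigl(\frac{(1+1/k)^{k+2}}{k+1}+\frac{k+2}{2k^2}\Bigr)R^2\le0.512\,R^2,
\]
the worst case being $k=7$. The squared moduli of two critical points sum
to at most $2^{1/3}$. Hence $\delta\le0.33<e^{-1.1}$.

We claim that if $h>0$, every zero $X$ of $B'$ with $Y=\Im X>0$ satisfies
\begin{equation}\label{eq:confine}
4hY\le1.01^2 .
\end{equation}
Put $z=e^{i\theta}(X+ih)$, $\tilde z=e^{i\theta}(\bar X+ih)$, and
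$r=|z|$. The equation $B'(X)=0$ reads
$e^{i\theta}G(z)=\overline{e^{i\theta}G(\tilde z)}$, and
$4hY=r^2-|\tilde z|^2$. So we may assume $r>1.01$. Since $m\ge8$, we have
$\sigma_2^2/m\le m^{-2/3}\le1/4$. Using $\sum\zeta_i=0$, the
arithmetic--geometric mean inequality and the series for
$\log(G(z)/z^m)$ give
\[
|G(\tilde z)|^{2/m}\le|\tilde z|^2+\frac14,\qquad
|G(z)|^{2/m}\ge r^2e^{-\lambda(r)/r^2},\qquad
\lambda(r)=\frac14\Bigl(1+\sum_{j\ge3}\frac{r^{2-j}}j\Bigr).
\]
Therefore $4hY\le\frac14+r^2(1-e^{-\lambda(r)/r^2})$. The function
$\lambda$ decreases, with $\lambda(1.01)<1.05$ and $\lambda(1.1)<0.58$.
For $r\ge1.1$ the bound is at most $0.25+0.58<1$. For $r\le1.1$ it is at
most $0.25+1.21(1-e^{-1.05/1.21})<1$. This proves \eqref{eq:confine}.

It follows that $\nu\ge\nu_1\ge4|h|y_1/1.01^2$. By
Proposition~\ref{prop:moments} and the bound on $\delta$,
\[
\delta^{-x}\iint\nu\ge0.871\cdot\frac{n-0.19}{n+1}\Bigl(1+\frac{1.1}n\Bigr)
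=0.871\Bigl(1-\frac{0.09n+0.209}{n(n+1)}\Bigr)>0.86 .\qedhere
\]
\end{proof}

\section{From lines back to the circle}\label{sec:end}

\begin{prop}\label{prop:single}
A centered maximizer $p$ of degree $n\ge3$ has only one critical value.
\end{prop}

\begin{proof}
Suppose that the critical values have diameter
$2\delta=|v_1-v_2|>0$. For almost every $\xi\in\T$, the critical values
of $F_\xi$ lie on the line $M_\xi(\T)$, and two of them are at distance
$2\delta/(|1-\xi v_1||1-\xi v_2|)$. After a rotation,
Theorem~\ref{thm:line} gives
\[
D(\xi)\ge c_n\delta^x\,|1-\xi v_1|^{-x}|1-\xi v_2|^{-x}.
\]
Since $\langle\log|1-\xi v|\rangle=0$ for $v\in\T$, Jensen's inequality
yields
\begin{equation}\label{eq:lower}
\langle D\rangle\ge c_n\delta^x,\qquad
\bigl\langle|1-\xi|^{2x}D(\xi)\bigr\rangle\ge c_n\delta^x .
\end{equation}

By Proposition~\ref{prop:far}, $\delta^x\le E_n/c_n$. This gives the
first bound in each row of Table~\ref{tab:q}, and in every case
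$\delta\le0.3$. Rotate the source and target so that $v_1$ and $v_2$ are
$e^{\pm i\gamma}$, with $\gamma=\arcsin\delta<\pi/3$. They are a farthest
pair, so all critical values lie on the short arc between them. Moreover,
$\kappa=\sin(\gamma/2)\le0.51\,\delta$.

Suppose we know that $\delta^x\le q$, and put $\kappa_q=0.51q^n$.
Lemma~\ref{lem:arc}, Proposition~\ref{prop:far}, and \eqref{eq:lower}
then give
\begin{equation}\label{eq:iterate}
c_n\delta^x\le E_n-2\pi b^4\Bigl(1+\frac\pi{n-1}\Bigr)
\Bigl(1-\kappa_q^2-\kappa_q\,n\sqrt{\frac2{n-1}}\Bigr)_+^2 .
\end{equation}
Each later bound in a row of Table~\ref{tab:q} comes from substituting
the preceding one in \eqref{eq:iterate}. On the other hand,
Proposition~\ref{prop:near}, \eqref{eq:lower}, and
Lemma~\ref{lem:const} give, after division by $\delta^x>0$,
\begin{equation}\label{eq:final}
c_n\le0.51\,(2n+3.2)\,q^{n-1}
\Bigl(\sqrt{\frac n2}+\frac1{\sqrt{8n}}+\kappa_q\Bigr).
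\end{equation}
Table~\ref{tab:q} shows that this fails for the last $q$ in each row.

\begin{table}[H]
\centering\small
\begin{tabular}{cclc}
\toprule
$n$ & $c_n$ & Successive bounds $q$ & Right side of \eqref{eq:final}\\
\midrule
3 & 1.24 & 0.54,\ 0.45,\ 0.42 & 1.22\\
4 & 1.15 & 0.65,\ 0.54,\ 0.49 & 1.09\\
5 & 1.12 & 0.66,\ 0.51 & 0.81\\
6 & 1.04 & 0.72,\ 0.56 & 0.81\\
7 & 0.96 & 0.77,\ 0.63,\ 0.49 & 0.25\\
$\ge8$ & 0.86 & 0.86,\ 0.82,\ 0.75,\ 0.63 & 0.83\\
\bottomrule
\end{tabular}
\par\smallskip
\caption{The final comparison. The last two columns are rounded up.}
\label{tab:q}
\end{table}

The last row needs to be evaluated only at $n=8$. Indeed,
$b^4(1+\pi/(n-1))$ increases with $n$. For $n\ge8$ and $q\le0.86$, both
$q^n$ and $nq^n/\sqrt{n-1}$ decrease with $n$. For $n\ge8$ and $q=0.63$,
so does the right side of \eqref{eq:final}. We have thus reached a
contradiction in every degree.
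\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$, every monic polynomial has the stated form and its lemniscate
is a unit circle. Let $n\ge2$. Maximizers exist by
Lemma~\ref{lem:exist}. Let $p$ be any one of them. By
Lemma~\ref{lem:circle}, together with Proposition~\ref{prop:single} when
$n\ge3$, it has a single critical value $v$, and $|v|=1$. If $p-v$ has
$s$ distinct zeros, these account for exactly $n-s$ zeros of $p'$. They
must account for all $n-1$, so $s=1$ and $p(z)=(z-z_0)^n+v$.

The lemniscate of every polynomial of this form is congruent to that of
$z^n-1$. Hence the maximum of $L$ is $L_0$, and it is attained by exactly
these polynomials.
\end{proof}

\end{document}
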